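\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ah}{\mathfrak a}
\newcommand{\me}{\mathfrak m}
\newcommand{\es}{\mathfrak s}
\newcommand{\z}{\mathfrak z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\bbk}{\Bbbk}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\gr}{\operatorname{gr}}
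\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Complete commutative subalgebras]{Complete commutative subalgebras for homogeneous spaces with reducible isotropy group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G/H$ be an affine homogeneous space of a reductive group, with complexity $c$, rank $r$, and coisotropy module $\me$. Panyushev conjectured that $\bbk[\me]^H$ has a Poisson-commutative subalgebra of transcendence degree $c+r$. We prove this, and its analogue for invariant differential operators, when $H$ normalises an abelian subalgebra $\ah\subset\g$ of nilpotent elements and acts stably and generically freely on $\ah^*$. For connected $H$, we also obtain commutative subalgebras of the largest possible transcendence degree in $\cU(\g)^H$. The proof is uniform in all Lie types. It covers every finite subgroup of a maximal Levi subgroup of an exceptional group, apart from four Levi types. It also shows that every affine $G/H$ is the base of a homogeneous principal $SL_N$-bundle that satisfies the conjecture. The conjecture in full generality is not settled here.
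\end{abstract}
\maketitle

\section*{Introduction}

\noindent
We work over an algebraically closed field $\bbk$ of characteristic zero. The letter $G$ denotes a connected reductive group, and $H\subset G$ is a reductive subgroup, possibly disconnected or finite. Their Lie algebras are $\g$ and $\h$. We write $\cS(\g)$ and $\cU(\g)$ for the symmetric and enveloping algebras, and put $\bb(\g)=\frac12(\dim\g+\rk\g)$.

Let $c$ and $r$ be the complexity and the rank of $G/H$, and let $\me=\h^\perp\subset\g^*$. The algebra $\bbk[\me]^H=\bbk[T^*(G/H)]^G$ carries a Poisson bracket. It is the algebra of symbols of the algebra $\cD(G/H)^G$ of invariant differential operators. A Poisson-commutative subalgebra of $\bbk[\me]^H$ has transcendence degree at most $c+r$ \cite[Lemma 5.1]{P24}. We call it \emph{complete} if equality holds.

\begin{conj}[Panyushev {\cite[Conjecture 5.2]{P24}}]
The algebra $\bbk[\me]^H$ always has a complete Poisson-commutative subalgebra.
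\end{conj}

This is the algebraic form of the question, studied by Bolsinov and Jovanovi\'c \cite{BJ01,BJ04}, whether the geodesic flow of a normal homogeneous metric is Liouville integrable by polynomial integrals. The conjecture holds for $c\le 1$ \cite{P24}, for trivial $H$ \cite{MF}, and for families such as Stiefel manifolds and adjoint orbits \cite{BJ04,MP}. For the space $(G\times H)/\Delta_H$, it asks for a Poisson-commutative subalgebra of $\cS(\g)^H$ that attains the bound of Molev and Yakimova \cite{MY}. Such subalgebras have been found for Levi subgroups \cite{MY}, for symmetric subgroups \cite{PY1} and, under a condition on an index, for fixed point subgroups of periodic automorphisms \cite{PY2}.

These constructions use a grading or a chain of subgroups from which $H$ can be recovered. We need no description of $H$ of this kind. Our hypothesis is the existence of an $H$-stable abelian subalgebra $\ah\subset\g$, consisting of nilpotent elements, with the following two properties. Here $N\subset H$ is the kernel of the action on $\ah$.
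\begin{itemize}
\item[(A1)] The group $N$ is finite. For almost all $\xi\in\ah^*$, the orbit $H{\cdot}\xi$ is closed and the stabiliser of $\xi$ equals $N$.
\item[(A2)] The group $N$ lies in a Levi subgroup $Z\subset G$ such that $[\z,\z]=\es_1\oplus\dots\oplus\es_k$, where $k\ge0$ and each $\es_j$ is an $H$-stable copy of $\mathfrak{sl}_2$.
\end{itemize}
Condition (A2) holds with $k=0$ if $N$ lies in a torus of $G$. This is so if $N$ is cyclic. It is also so if $H$ is connected, because $N$ is then central in $H$.

\begin{main}
Suppose that $\g$ contains a subalgebra $\ah$ as above.
\begin{itemize}
\item[\sf (i)] The algebra $\cD(G/H)^G$ contains $c+r$ commuting operators with algebraically independent symbols. In particular, the conjecture holds for $G/H$.
\item[\sf (ii)] If $H$ is connected, then $\cU(\g)^H$ contains $\frac12(\dim\g-\dim\h+\rk\g+\rk\h)$ commuting elements with algebraically independent symbols. In particular, the conjecture holds for $(G\times H)/\Delta_H$.
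\end{itemize}
\end{main}

The idea is as follows. An argument shift subalgebra depends on a parameter, and usually no admissible value of the parameter is fixed by $H$. Once the subalgebra has been degenerated so as to contain $\ah$, the elements of $\ah$ behave as constants. The parameter may then be replaced with an $H$-equivariant function on $\ah^*$. Treating an abelian \emph{ideal} as a ring of scalars goes back to Sadetov \cite{Sa}; see also \cite{VY,Y}. Limits of argument shift subalgebras were introduced by Vinberg \cite{V90}.

Section~\ref{s:gen} collects preliminaries. In Section~\ref{s:nil}, we show that a nilpotent element can be adjoined to any commutative subalgebra of $\cU(\g)$, after a canonical degeneration, without loss of transcendence degree. In Section~\ref{s:stable}, we construct an $H$-stable commutative subalgebra of $\cU(\g)$. The Main Theorem is deduced in Section~\ref{s:coiso}. In Section~\ref{s:classes}, we obtain the conjecture in the following cases, among others.
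\begin{itemize}
\item[--] $H$ is finite and lies in a maximal Levi subgroup $L$ of a group of type $A$ or of an exceptional group, where $(G,L)\ne(F_4,C_3)$, $(E_6,A_5)$, $(E_7,D_6)$, $(E_8,E_7)$.
\item[--] $H$ is a fixed simple group, embedded reducibly in $SL_n$ with $n$ large, or embedded in $SO_n\subset SO_{n+2}$ by a large representation without trivial summands.
\item[--] The space is $(G\times SL_{2n})/H$, where $H\subset G\subset SL_n$ are arbitrary.
\end{itemize}

We fall short of the whole conjecture. A subgroup that normalises a nonzero $\ah$ lies in a proper parabolic subgroup, so the method does not reach $G$-irreducible subgroups, such as the principal $SL_2$. Reducible subgroups that violate (A1) or (A2) are not covered either. Our subalgebras need not be defined over the compact real form, and we make no claim about the real version of the problem.

\section{Generalities on commutative subalgebras}\label{s:gen}

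\subsection{Leading terms}
Let $E$ be a field containing $\bbk$, and let $\cU_E=\cU(\g)\otimes E$. The \emph{symbol} of an element of $\cU_E$ is its leading term in $\cS(\g)\otimes E$ for the standard filtration. For a subalgebra $\cC$, let $\gr\cC$ be the span of the symbols of its elements. If $\cC$ is commutative, then $\gr\cC$ is Poisson-commutative.

Equip $\mathbb Z^l$ with a total order compatible with addition. We call $\nu:\cU_E\setminus\{0\}\to\mathbb Z^l$ a \emph{leading exponent} if
\begin{itemize}
\item $\nu(E^\times)=0$, \ $\nu(uv)=\nu(u)+\nu(v)$, and $\nu(u+v)\le\max(\nu(u),\nu(v))$;
\item whenever $\nu(u)=\nu(v)$, there is $t\in E$ with $u=tv$ or $\nu(u-tv)<\nu(u)$;
\item the norm of $\nu(u)$ is bounded by a constant multiple of $\deg u$.
\end{itemize}
For example, fix a basis of $\g$ and let $\nu_0(u)$ be the exponent of the largest monomial in the symbol of $u$, for the degree-lexicographic order. Then $\nu_0$ is a leading exponent. The following count is familiar from the theory of Newton--Okounkov bodies \cite{KK}.

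\begin{lm}\label{l:count}
Let $\cC\subset\cU_E$ be a commutative $E$-subalgebra and $\nu$ a leading exponent. Then the group generated by $\nu(\cC\setminus\{0\})$ has rank $\trdeg_E\cC$. In particular, $\trdeg_E\gr\cC=\trdeg_E\cC$.
\end{lm}

\begin{proof}
Elements with linearly independent values of $\nu$ are algebraically independent. Conversely, take $n$ algebraically independent elements of $\cC$. The polynomials of degree at most $t$ in them form a space of dimension $\binom{n+t}{n}$. By the second axiom, $\nu$ takes that many values on this space. By the third, these values lie in a ball of radius $O(t)$. Hence the rank is at least $n$.

Applying this to $\nu_0$ gives $\trdeg\gr\cC\ge\trdeg\cC$. The opposite inequality holds because elements with algebraically independent symbols are algebraically independent.
\end{proof}

We shall also use the following elementary fact. Finitely many elements of a free module over a polynomial ring $\bbk[X]$ are linearly independent if and only if their images in the fibre over some point of $X$ are. Such points then form a dense open set.

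\subsection{The argument shift}
Identify $\g$ with $\g^*$ by an invariant form. Let $F_1,\dots,F_{\rk\g}$ be homogeneous generators of $\cS(\g)^G$, of degrees $d_i$. For $b\in\g$, let $\partial_b$ denote the derivative in the direction $b$. We use two known results.

\begin{thm}\label{t:shift}\leavevmode
\begin{itemize}
\item[\sf (i)] {\rm (\cite{MF,Bo}, \cite[Lemma 2.1]{MY})} If $b$ is semisimple, then the polynomials $\partial_b^jF_i$, $0\le j<d_i$, generate an algebra of transcendence degree $\frac12(\dim\g-\dim\g^b)+\rk\g$.
\item[\sf (ii)] {\rm (\cite{Ry,FFT})} There are $G$-equivariant polynomial maps $F_{ij}:\g\to\cU(\g)$, $0\le j<d_i$, with the following properties. For each $b$, the elements $F_{ij}(b)$ commute with each other. The element $F_{ij}(b)$ has degree at most $d_i-j$, and its image in $\cS^{d_i-j}(\g)$ is $\partial_b^jF_i$.
\end{itemize}
\end{thm}

The maps in {\sf (ii)} are the coefficients of the images of the Feigin--Frenkel generators under the evaluation homomorphism with shift $b$. They are equivariant because these generators are $G$-invariant.

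\section{Adjoining nilpotent elements}\label{s:nil}

\noindent
Let $z\in\g\otimes E$ be ad-nilpotent. Then $\delta=\ad z$ is a locally nilpotent derivation of $\cU_E$. We use the usual degree function of such a derivation. For $u\ne0$, let $\deg_\delta u$ be the largest $m$ with $\delta^mu\ne0$. Put
\[
 \tau_m(u)=\delta^m(u)/m!,\qquad \bar u=\tau_{\deg_\delta u}(u).
\]
The element $\bar u$ commutes with $z$. By the Leibniz rule,
\begin{equation}\label{e:leibniz}
 \tau_{m+n}(uv)=\tau_m(u)\,\tau_n(v)\quad\text{if }\deg_\delta u\le m,\ \deg_\delta v\le n .
\end{equation}
Since $\cU_E$ is a domain, $\deg_\delta$ is additive and $\overline{uv}=\bar u\bar v$. Moreover, $\deg\bar u\le\deg u$ and $\deg_\delta u\le\dim\g\cdot\deg u$. It follows that
\[
 \nu(u)=(\deg_\delta u,\ \nu_0(\bar u))
\]
is a leading exponent, where pairs are ordered lexicographically.

For a commutative $E$-subalgebra $\cC\subset\cU_E$, let $\cC\langle z\rangle$ be the $E$-algebra generated by $z$ and the elements $\bar u$ with $u\in\cC\setminus\{0\}$. It is commutative by \eqref{e:leibniz}. It contains every element of $\cC$ that commutes with $z$.

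\begin{prop}\label{p:adjoin}
We have $\trdeg_E\cC\langle z\rangle\ge\trdeg_E\cC$.
\end{prop}

\begin{proof}
If $\delta(\cC)=0$, then $\cC\subset\cC\langle z\rangle$. So assume that $\delta(\cC)\ne0$. Put $n=\trdeg_E\cC$, and let $K$ be the fraction field of $\cC\langle z\rangle$.

1. The ratios $\bar u/\bar v$, where $u,v\in\cC$ have equal $\delta$-degree, form together with $0$ a subfield $K_0\subset K$. By Lemma~\ref{l:count}, the differences $\nu(u)-\nu(v)$, for all nonzero $u,v\in\cC$, form a group of rank $n$. Those with zero first coordinate form a subgroup of rank $n-1$. Hence the extension of $\nu_0$ to $K^\times$ takes $n-1$ linearly independent values on $K_0^\times$, and $\trdeg_EK_0\ge n-1$. It remains to prove that $K$ is not algebraic over $K_0$. Suppose that it is.

2. Clear the denominators in the minimal polynomial of $z$ over $K_0$. This gives elements $a_i\in\cC$, all of one $\delta$-degree $e$, such that
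\[
 \sum_i\bar a_iz^i=0,\qquad s:=\sum_i i\,\bar a_iz^{i-1}\ne0 .
\]
Terms with zero coefficient are omitted. Multiplying all $a_i$ by one element of $\cC$, we may assume that $e\ge1$. The element $w=\sum_ia_iz^i\in\cU_E$ satisfies $\tau_e(w)=0$, that is, $\delta^ew=0$. Put $y=\tau_{e-1}(w)$. Then $[y,z]=0$.

3. Let $u\in\cC$ have $\delta$-degree $m$. As $u$ commutes with the $a_i$,
\[
 [w,u]=\sum_ia_i[z^i,u]=\sum_ia_i\sum_{p+q=i-1}z^p\,\delta(u)\,z^q .
\]
Apply $\tau_{e+m-1}$ to both sides and use \eqref{e:leibniz}. We have $\tau_{m-1}(\delta u)=m\bar u$ if $m>0$, and $\delta u=0$ if $m=0$. In both cases
\begin{equation}\label{e:euler}
 [y,\bar u]=m\,s\,\bar u .
\end{equation}
So $\ad y$ preserves $\cC\langle z\rangle$ and extends to a derivation of $K$. By \eqref{e:euler}, this derivation vanishes on $K_0$. It is nonzero, because $m>0$ for some $u$. This is impossible for an algebraic extension in characteristic zero.
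\end{proof}

\begin{cl}\label{c:adjoin}
Let $z_1,\dots,z_d\in\g\otimes E$ be commuting ad-nilpotent elements. Then the algebra $\cC\langle z_1\rangle\cdots\langle z_d\rangle$ is commutative, contains $z_1,\dots,z_d$, and has transcendence degree at least $\trdeg_E\cC$. It is preserved by every ring automorphism of $\cU_E$ that preserves $E$ and $\cC$ and fixes each $z_i$.
\end{cl}

\begin{proof}
Apply Proposition~\ref{p:adjoin} $d$ times. The elements $z_1,\dots,z_{i-1}$ survive the $i$-th step because they commute with $z_i$. An automorphism as in the statement commutes with each $\ad z_i$, and hence with each map $u\mapsto\bar u$.
\end{proof}

\begin{rmk}
Take for $\cC$ an argument shift subalgebra with regular semisimple shift. We see that $\cU(\g)^\ah$ has a commutative subalgebra of transcendence degree $\bb(\g)$ for every abelian subalgebra $\ah$ of nilpotent elements. A question of this kind is raised in \cite[Section 4]{Y}.
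\end{rmk}

\section{Commutative subalgebras stable under $H$}\label{s:stable}

\noindent
In this section and the next, $\ah$ satisfies (A1) and (A2), and $d=\dim\ah$. If $\sP$ is an $H$-module, then $H$ acts diagonally on $\cU(\g)\otimes\bbk[\sP]$. The fixed elements are the equivariant polynomial maps $\sP\to\cU(\g)$.

\begin{lm}\label{l:family}
There are a finite-dimensional $H/N$-module $\sQ$ and $\bb(\g)$ commuting $H$-fixed elements of $\cU(\g)\otimes\bbk[\sQ]$ that are algebraically independent over $\bbk[\sQ]$.
\end{lm}

\begin{proof}
Let $Z$ and $\es=\es_1\oplus\dots\oplus\es_k$ be as in (A2). Since $N$ is finite, $\cS(\es_l)^N$ contains a homogeneous element $f_l$ that is not $\es_l$-invariant. Let $\sQ_l$ be the space of elements of $\cU(\es_l)^N$ of degree at most $\deg f_l$, and put
\[
 \sQ=(\g^N\cap\g^\es)\oplus\sQ_1\oplus\dots\oplus\sQ_k .
\]
This is an $H/N$-module, because $N$ is normal in $H$ and each $\es_l$ is $H$-stable. To a point $(b,v_1,\dots,v_k)\in\sQ$, attach the elements $F_{ij}(b)$ and $v_1,\dots,v_k$ of $\cU(\g)$. They depend equivariantly on the point. They commute: since $\es$ centralises $b$, it centralises $F_{ij}(b)$.

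Now take $b$ in the centre of $\z$ with $\g^b=\z$. It lies in $\g^N\cap\g^\es$. Take $v_l$ with symbol $f_l$. By Theorem~\ref{t:shift}, there are $\bb(\g)-k$ elements $F_{ij}(b)$ with algebraically independent symbols. These symbols are $\es$-invariant. Each $f_l$ is transcendental over $\cS(\g)^{\es_l}$, and this algebra contains those symbols and all $f_{l'}$ with $l'\ne l$. Thus $\bb(\g)$ of our maps have algebraically independent values at one point of $\sQ$. The monomials in them are therefore linearly independent over $\bbk[\sQ]$.
\end{proof}

\begin{thm}\label{t:stable}
Assume that $\bbk$ is uncountable. Then $\cU(\g)$ has a finitely generated $H$-stable commutative subalgebra $\cA$ such that $\ah\subset\cA$ and $\trdeg\cA\ge\bb(\g)$.
\end{thm}

\begin{proof}
1. \emph{A family of subalgebras containing $\ah$.} Put $\sP=\sQ\oplus\ah^{\oplus d}$ and $E=\bbk(\sP)$. The group $N$ acts trivially on $\sP$. The $d$ projections $\sP\to\ah$ are $H$-fixed elements $z_1,\dots,z_d$ of $\cU_E$, and they form a basis of $\ah\otimes E$. They commute and are ad-nilpotent.

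Let $\cC\subset\cU_E$ be the $E$-algebra generated by the elements of Lemma~\ref{l:family}. By Corollary~\ref{c:adjoin}, the algebra $\cC'=\cC\langle z_1\rangle\cdots\langle z_d\rangle$ is commutative and $H$-stable, contains $\ah$, and satisfies $\trdeg_E\cC'\ge\bb(\g)$. Set
\[
 \cR=\cC'\cap(\cU(\g)\otimes\bbk[\sP]).
\]
Then $\cR$ is commutative and $H$-stable, and $\cC'=E{\cdot}\cR$. Identifying $\cU(\ah)$ with $\bbk[\ah^*]$, we have
\[
 \bbk[\ah^*\times\sP]\subset\cR\subset\cU(\g)^\ah\otimes\bbk[\sP].
\]
Choose $u_1,\dots,u_n\in\cR$, where $n=\bb(\g)-d$, algebraically independent over $\bbk[\ah^*\times\sP]$.

2. \emph{The choice of a point.} By the Poincar\'e--Birkhoff--Witt theorem, $\cU(\g)\otimes\bbk[\sP]$ is a free right module over $\bbk[\ah^*\times\sP]$. Its fibre at $(\xi,p)$ is $M_\xi=\cU(\g)\otimes_{\cU(\ah)}\bbk_\xi$. Each finite set of monomials in the $u_i$ remains linearly independent in the fibres over a dense open set. As $\bbk$ is uncountable, there is a point $(\xi_0,p_0)$ at which all the monomials are linearly independent. By (A1), we may also require that $H{\cdot}\xi_0$ be closed and that the stabiliser of $\xi_0$ be $N$.

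The formula $h{\cdot}\xi_0\mapsto h{\cdot}p_0$ defines an equivariant morphism $H{\cdot}\xi_0\to\sP$. The orbit is closed and $H$ is reductive, so the restriction map
\[
 (\bbk[\ah^*]\otimes\sP)^H\to(\bbk[H{\cdot}\xi_0]\otimes\sP)^H
\]
is onto. Hence there is an $H$-equivariant morphism $\varphi:\ah^*\to\sP$ with $\varphi(\xi_0)=p_0$.

3. \emph{Substitution.} The algebra $\bbk[\ah^*]=\cU(\ah)$ is central in $\cU(\g)^\ah$. Therefore
\[
 \Phi:\cU(\g)^\ah\otimes\bbk[\sP]\to\cU(\g)^\ah,\qquad u\otimes f\mapsto u\cdot\varphi^*(f),
\]
is an $H$-equivariant algebra homomorphism. So $\Phi(\cR)$ is commutative and $H$-stable, and contains $\ah$.

For $u\in\cR$, the image of $\Phi(u)$ in $M_{\xi_0}$ equals the image of $u$ in the fibre at $(\xi_0,p_0)$. Hence the monomials in $\Phi(u_1),\dots,\Phi(u_n)$ are linearly independent in $M_{\xi_0}$, and so over $\bbk[\ah^*]$. Let $\cA$ be generated by $\ah$ and the finite-dimensional $H$-module spanned by the translates of the $\Phi(u_i)$. Then $\trdeg\cA\ge d+n=\bb(\g)$.
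\end{proof}

\section{Passing to the coisotropy representation}\label{s:coiso}

\subsection{The space $G/H$}
Recall that $\cD(G/H)^G\simeq(\cU(\g)/\cU(\g)\h)^H$. The natural homomorphism $\cU(\g)^H\to\cD(G/H)^G$ respects the filtrations. The associated graded map is the restriction $\cS(\g)^H\to\bbk[\me]^H$; see \cite{V01}.

\begin{lm}\label{l:restr}\leavevmode
\begin{itemize}
\item[\sf (i)] We have $c+r=\bb(\g)-\dim H$.
\item[\sf (ii)] The restriction map $\cS(\g)^\ah\to\bbk[\me]$ is injective.
\end{itemize}
\end{lm}

\begin{proof}
The subalgebra $\h\cap\ah$ acts trivially on $\ah$, so it is zero by (A1). Thus the equivariant projection $\me\to\ah^*$ is onto. For almost all $x\in\me$, the stabiliser of $x|_\ah$ in $H$ is therefore finite.

{\sf (i)} It follows that the generic stabiliser $S$ of $H$ in $\me$ is finite. By \cite{P90} (see \cite[Theorem 1.1]{P24}), one has $r=\rk G-\rk S$ and $2c+r=\dim G+\dim S-2\dim H$. This gives the formula.

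{\sf (ii)} Take $x\in\me$ as above. The annihilator in $\g$ of $\ah{\cdot}x+\me$ is
\[
 \{y\in\h\mid\langle x,[\ah,y]\rangle=0\}.
\]
This is the stabiliser of $x|_\ah$ in $\h$, which is zero. So the map $\exp(\ah)\times\me\to\g^*$ has surjective differential at $(1,x)$, and it is dominant. An $\ah$-invariant polynomial that vanishes on $\me$ must then vanish identically.
\end{proof}

\begin{proof}[Proof of part {\sf (i)} of the Main Theorem]
Suppose first that $\bbk$ is uncountable. Take $\cA$ from Theorem~\ref{t:stable}, and let $X=\operatorname{Spec}\cA$. This is an irreducible affine $H$-variety with a dominant equivariant morphism to $\ah^*$.

Let $x\in X$ lie over a point $\xi$ as in (A1). The closure of $H{\cdot}x$ is mapped into the closed orbit $H{\cdot}\xi$, so all its points have finite stabilisers. Hence $H{\cdot}x$ is closed, of dimension $\dim H$. This holds for almost all $x$, and invariants separate closed orbits. Consequently
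\[
 \trdeg\cA^H=\dim X-\dim H\ge\bb(\g)-\dim H=c+r .
\]
By Lemma~\ref{l:count}, the algebra $\cA^H$ contains $c+r$ elements with algebraically independent symbols. Since $\cA$ is commutative and contains $\ah$, these symbols lie in $\cS(\g)^\ah$. By Lemma~\ref{l:restr}, their restrictions to $\me$ are algebraically independent. The images of the chosen elements in $\cD(G/H)^G$ commute and have these restrictions as symbols.

For an arbitrary $\bbk$, pass to an uncountable algebraically closed extension. This preserves (A1) and (A2). The tuples of $c+r$ commuting invariant operators of prescribed orders with algebraically independent symbols form a locally closed set defined over $\bbk$, by the Jacobian criterion. For suitable orders this set has a point over the extension, and hence a point over $\bbk$.
\end{proof}

\subsection{The space $(G\times H)/\Delta_H$}

\begin{proof}[Proof of part {\sf (ii)} of the Main Theorem]
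The subalgebra $\ah\oplus0\subset\g\oplus\h$ satisfies (A1) for the diagonal subgroup $\Delta_H\subset G\times H$. Condition (A2) holds because $H$ is connected. The space $(G\times H)/\Delta_H$ is $G$ with the two-sided action. Its invariant differential operators form the algebra $\cU(\g)^H$, with algebra of symbols $\cS(\g)^H$. By part {\sf (i)} and Lemma~\ref{l:restr}, there are
\[
 \bb(\g)+\bb(\h)-\dim\h=\tfrac12(\dim\g-\dim\h+\rk\g+\rk\h)
\]
commuting elements of $\cU(\g)^H$ with algebraically independent symbols.
\end{proof}

By \cite[Proposition 1.1]{MY} and Lemma~\ref{l:count}, no commutative subalgebra of $\cU(\g)^H$ has larger transcendence degree.

\section{Classes of homogeneous spaces satisfying the conjecture}\label{s:classes}

\noindent
In this section, we call $G/H$ \emph{integrable} if the conclusion of part {\sf (i)} of the Main Theorem holds for it. Whenever $H$ is connected, the same arguments give part {\sf (ii)}.

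\subsection{Finite isotropy groups}
For finite $H$, condition (A1) is automatic. Call a Levi subgroup $L\subset G$ \emph{admissible} if it normalises an abelian subalgebra $\ah$ of nilpotent elements on which every simple factor of $L$ of rank at least $2$ acts nontrivially.

\begin{lm}\label{l:adm}
If $L$ is admissible and $H\subset L$, then $\ah$ satisfies {\rm (A2)}.
\end{lm}

\begin{proof}
Let $L_0$ be the product of the simple factors of $L$ that act trivially on $\ah$. They have rank one and are normalised by $H$. The kernel of the action of $L$ on $\ah$ is a normal subgroup containing no other simple factor. So it lies in the product of $L_0$ and the centre of $L$. Take $Z=T{\cdot}L_0$, where $T$ is a maximal torus of $L$.
\end{proof}

Let $G$ be simple. A simple root $\alpha$ determines a maximal Levi subgroup $L$ and a grading $\g=\bigoplus_{|i|\le e}\g_i$, where $e$ is the coefficient of $\alpha$ in the highest root. The space $\ah=\bigoplus_{i>e/2}\g_i$ is an $L$-stable abelian subalgebra of nilpotent elements.

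If $e=1$, then all simple factors of $L$ act nontrivially on $\ah$, so $L$ is admissible. This covers all maximal Levi subgroups in type $A$, and also $GL_1\times SO_n\subset SO_{n+2}$, $GL_n\subset Sp_{2n}$, $GL_n\subset SO_{2n}$, $D_5\subset E_6$ and $E_6\subset E_7$. The maximal Levi subgroups of $G_2$ have no simple factor of rank at least $2$, so they are admissible too.

Table~\ref{tab} lists the remaining maximal Levi subgroups of the exceptional groups, except for the four with $e=2$ and $\dim\g_2=1$. Roots are numbered as in Bourbaki. An irreducible module is recorded by the dimensions of its tensor factors. All these subgroups are admissible.

\begin{table}[ht]
\caption{The module $\ah$ for exceptional groups}\label{tab}
\begin{tabular}{c|c|c|l}
$G$ & $\alpha$ & $L$ & $\ah$\\ \hline
$F_4$ & $\alpha_2$ & $A_1A_2$ & $(1,6)+(2,1)$\\
 & $\alpha_3$ & $A_2A_1$ & $(1,2)+(3,1)$\\
 & $\alpha_4$ & $B_3$ & $7$\\ \hline
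$E_6$ & $\alpha_3,\alpha_5$ & $A_1A_4$ & $(1,5)$\\
 & $\alpha_4$ & $A_1A_2A_2$ & $(1,3,3)+(2,1,1)$\\ \hline
$E_7$ & $\alpha_2$ & $A_6$ & $7$\\
 & $\alpha_3$ & $A_1A_5$ & $(1,15)+(2,1)$\\
 & $\alpha_4$ & $A_1A_2A_3$ & $(2,1,4)+(1,3,1)$\\
 & $\alpha_5$ & $A_4A_2$ & $(5,3)+(5,1)$\\
 & $\alpha_6$ & $D_5A_1$ & $(10,1)$\\ \hline
$E_8$ & $\alpha_1$ & $D_7$ & $14$\\
 & $\alpha_2$ & $A_7$ & $28+8$\\
 & $\alpha_3$ & $A_1A_6$ & $(2,7)+(1,7)$\\
 & $\alpha_4$ & $A_1A_2A_4$ & $(1,3,5)+(2,3,1)+(1,1,5)$\\
 & $\alpha_5$ & $A_4A_3$ & $(5,4)+(10,1)+(1,4)$\\
 & $\alpha_6$ & $D_5A_2$ & $(16,1)+(1,3)$\\
 & $\alpha_7$ & $E_6A_1$ & $(27,1)+(1,2)$
\end{tabular}
\end{table}

\begin{thm}\label{t:finite}
Let $G$ be simple and $H\subset G$ finite. Then $G/H$ is integrable in each of the following cases.
\begin{itemize}
\item[\sf (i)] $G$ is of type $A$ or $G_2$, and $H$ lies in a proper Levi subgroup.
\item[\sf (ii)] $G$ is of type $F_4$, $E_6$, $E_7$ or $E_8$, and $H$ lies in a proper Levi subgroup whose type is not $C_3$, $A_5$, $D_6$ or $E_7$, respectively.
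\item[\sf (iii)] $G=SO(V)$, and $H$ stabilises an isotropic line.
\item[\sf (iv)] $G=SO(V)$ or $Sp(V)$, and $H$ stabilises an isotropic subspace $V'$ with $\dim V'\ge3$ and acts faithfully on it.
\end{itemize}
\end{thm}

\begin{proof}
In cases {\sf (i)}--{\sf (iii)}, the group $H$ lies in an admissible maximal Levi subgroup, and Lemma~\ref{l:adm} applies. For {\sf (ii)}, note that a non-maximal proper standard Levi subgroup lies in at least two standard maximal ones.

In case {\sf (iv)}, take $\ah=\bigwedge^2V'\subset\mathfrak{so}(V)$ or $\ah=\cS^2V'\subset\mathfrak{sp}(V)$. The kernel $N$ acts on $V'$ by $\pm1$. So it is cyclic, and (A2) holds.
\end{proof}

\subsection{Isotropy groups of positive dimension}
Condition (A1) fails only for small modules. Sharp results on generic stabilisers are surveyed in \cite[\S\,7]{VP}. The following rough bound has a short proof.

\begin{lm}\label{l:free}
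Suppose that the identity component $H^o$ is semisimple. Let $M$ be an $H$-module such that $\codim M^{H_i}>4(\dim H)^2$ for every simple factor $H_i$ of $H^o$. Then the kernel of the action is finite, it is the stabiliser of almost all points, and almost all orbits are closed.
\end{lm}

\begin{proof}
Let $\rho(h)$ be the rank of $h-1$ on $M$. This function is invariant under conjugation and inversion, and $\rho(hh')\le\rho(h)+\rho(h')$.

Suppose that $h\in H$ does not centralise $H^o$. The set $Y=\{ghg^{-1}h^{-1}\mid g\in H^o\}$ is irreducible, contains $1$, and is not a point. The closures of its powers $Y^m$ stabilise for $m\ge\dim H$, at a nontrivial connected normal subgroup of $H^o$. This subgroup contains some $H_i$. Hence $\rho\le2\dim H\cdot\rho(h)$ on $H_i$.

Let $T_i$ be a maximal torus of $H_i$. The sum of the simple root vectors maps $M^{T_i}$ into the sum of the nonzero weight spaces, with kernel $M^{H_i}$. So a general $t\in T_i$ satisfies $\rho(t)=\codim M^{T_i}\ge\frac12\codim M^{H_i}$. We conclude that $\rho(h)>\dim H$.

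Thus the pairs $(h,v)$ with such an $h$ and $h{\cdot}v=v$ form a variety of dimension less than $\dim M$. The centraliser of $H^o$ in $H$ is finite, and each of its elements either acts trivially or fixes a proper subspace. This proves the first two claims. The last one follows from Popov's criterion \cite{Po}: a representation of a connected semisimple group with reductive generic stabiliser has closed generic orbits.
\end{proof}

\begin{thm}\label{t:large}
Suppose that $H^o$ is semisimple, and that $H$ lies in an admissible Levi subgroup with subalgebra $\ah$. If $\codim_\ah\ah^{H_i}>4(\dim H)^2$ for every simple factor $H_i$ of $H^o$, then $G/H$ is integrable. For connected $H$, the same holds with any $H$-stable abelian subalgebra $\ah$ of nilpotent elements.
\end{thm}

\begin{proof}
Condition (A1) follows from Lemma~\ref{l:free} with $M=\ah^*$. Condition (A2) follows from Lemma~\ref{l:adm}, or from connectedness.
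\end{proof}

\begin{cl}
Let $H$ be a connected simple group, and put $n_0=4(\dim H)^2+1$. Then $G/H$ is integrable in each of the following cases.
\begin{itemize}
\item[\sf (i)] $G=SL(V)$, where $V$ is a reducible $H$-module and $\dim V>n_0$.
\item[\sf (ii)] $G=SO(V)$, where $\dim V^H\ge2$ and $\codim V^H\ge n_0$.
\item[\sf (iii)] $G=SO(V)$ or $Sp(V)$, and $V$ has an isotropic submodule $V'$ with $(V')^H=0$ and $\dim V'\ge n_0$.
\end{itemize}
\end{cl}

\begin{proof}
{\sf (i)} Take $\ah=\Hom(V_2,V_1)$ for a decomposition $V=V_1\oplus V_2$ into nonzero submodules. If $V^H\ne0$, choose $V_2=V^H$. Then $\ah^H=0$ and $\dim\ah\ge\dim V-1$. If $V^H=0$, then all irreducible summands have dimension at least $2$. Hence $\dim\ah^H\le\frac14\dim\ah$, and $\codim\ah^H\ge\frac32(\dim V-2)\ge\dim V-1$.

{\sf (ii)} Choose a nonzero isotropic vector $v\in V^H$, and take $\ah=v\wedge v^\perp$. This module is isomorphic to $v^\perp/\bbk v$, so $\codim\ah^H=\codim V^H$.

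{\sf (iii)} Take $\ah=\bigwedge^2V'$ or $\cS^2V'$, and put $n=\dim V'$. Then $\dim\ah\ge n(n-1)/2$ and $\dim\ah^H\le n^2/4$. So $\codim\ah^H\ge n$.
\end{proof}

\begin{ex}
Much smaller modules often suffice. For $m\ge5$, a general binary form of degree $m$ has a closed $SL_2$-orbit, and its stabiliser is the kernel of the action. Let $H$ be the image of $SL_2$ in this representation. Then $SL_{m+2}/H$ is integrable, and so is $SO_{m+3}/H$ for even $m$.

Likewise, let $H$ be the principal three-dimensional subgroup of $E_6\subset E_7$. Then $\ah$ is the sum of the spaces of binary forms of degrees $16$, $8$ and $0$. So $E_7/H$ is integrable; here $c=60$ and $r=7$.
\end{ex}

\subsection{A stable form of the conjecture}

\begin{thm}
Let $G/H$ be any affine homogeneous space, and fix a closed embedding $G\subset SL_n$. Embed $H$ in $G\times SL_{2n}$ by $h\mapsto(h,\operatorname{diag}(h,1))$. Then $(G\times SL_{2n})/H$ is a principal $SL_{2n}$-bundle over $G/H$, and it is integrable.
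\end{thm}

\begin{proof}
The factor $SL_{2n}$ acts freely by left translations, with quotient $G/H$. Let $\ah\subset\mathfrak{sl}_{2n}$ be the upper right $n\times n$ block. Then $\ah^*$ is the space of $n\times n$ matrices, on which $H$ acts by one-sided multiplication. Since $H$ is closed in $SL_n$, every invertible matrix has a closed orbit and a trivial stabiliser. So (A1) and (A2) hold with $N=\{1\}$.
\end{proof}

We do not know whether integrability descends from this bundle to $G/H$. A positive answer would prove the conjecture.

\end{document}
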